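\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\calB}{\mathcal B}
\newcommand{\calM}{\mathcal M}
\newcommand{\um}{\underline{m}}
\newcommand{\uj}{\underline{j}}
\newcommand{\uy}{\underline{y}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Exact formulas for consecutive coordinate polytopes]{Exact formulas for Stanley's consecutive coordinate polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

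\begin{document}

\begin{abstract}
Stanley asked for a formula for the volume of the polytope of nonnegative vectors in $\R^n$ in which any $k$ consecutive coordinates sum to at most $1$. We give determinantal formulas for its volume and its Ehrhart polynomial, for all $k\geq2$ and $n\geq1$. We also write both as sums of $n$th powers indexed by the solutions of a system of Bethe equations, which we classify. The resulting series for the volume extends Euler's series for the up/down numbers. It holds in its entire range of absolute convergence, which is $2n\geq(k-2)(2k-1)$. As a consequence we obtain the exact asymptotics of the numbers of cyclic orders studied by Ayyer, Josuat-Verg\`es and Ramassamy, in terms of the Lambert function.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Several classical integer sequences are normalized volumes of lattice polytopes. The Euler up/down number $E_n$, for instance, is $n!$ times the volume of the polytope in $[0,1]^n$ defined by $x_i+x_{i+1}\leq1$. This volume is understood in two complementary ways. It counts alternating permutations, and it is given by Euler's series
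\begin{equation}
\label{eq:Euler}
\frac{E_n}{n!}=2\Big(\frac2\pi\Big)^{n+1}\sum_{j\in\Z}\frac1{(4j+1)^{n+1}},
\end{equation}
from which one reads off its generating function and its asymptotics. Elkies~\cite{E03} explained~\eqref{eq:Euler} by diagonalizing an integral operator.

Let $\hat B_{k,n}$ be the polytope obtained by bounding the sums of $k$ consecutive coordinates instead of two. The problem of computing its volume was raised by Kirillov for $k=3$~\cite[Sequence A096402]{OEIS} and by Stanley in general~\cite[Exercise~4.56(d)]{S12}. Ayyer, Josuat-Verg\`es and Ramassamy~\cite{AJR20} found the objects that replace alternating permutations: the normalized volume of $\hat B_{k,n}$ counts a set $\hat A_{k,n}$ of total cyclic orders, and its $h^*$-polynomial records their descents. They also gave a recurrence on $(k-1)$-dimensional arrays which computes $\#\hat A_{k,n}$. Gonz\'alez D'Le\'on, Hanusa, Morales and Yip~\cite{GHMY} extended the interpretation of the volume to a class of flow polytopes, identified the entries of these arrays with values of Kostant partition functions, and asked about the generating function of the \emph{$k$-Euler numbers} $\#\hat A_{k,n}$. Jiang~\cite{J24} obtained related descent formulas for positroid polytopes. Analytic results have concentrated on $k=2$, where the spectrum of the transfer matrix is explicit (see~\cite{XZ23}) and the $h^*$-polynomials were recently shown to be real-rooted~\cite{A26,T26}. To our knowledge, no analogue of~\eqref{eq:Euler} was known for any $k\geq3$, and even the exponential growth rate of the volumes had not been identified.

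In this article we evaluate the quantities which~\cite{AJR20} shows to be equal. For every $k\geq2$ we give a finite determinantal formula, the analogue of~\eqref{eq:Euler} with its exact range of absolute convergence, and the asymptotics. The first two have versions for the whole Ehrhart polynomial, valid for every $n\geq1$. We use in an essential way that all the sums have the same length, so we do not treat the more general polytopes $B_{I,n}$ of~\cite{AJR20}.

Our method is a Bethe ansatz, and several ingredients come from the totally asymmetric exclusion process. Determinants whose columns are successive differences of a function were used there by Sch\"utz~\cite{Sc97}, and periodized by Priezzhev~\cite{P03}. The roots of $u^q(u-1)^p=c$ govern that process on a ring~\cite{GS92,BL18}. Baryshnikov and Romik~\cite{BR10} extended the method of Elkies in another direction, to Young tableaux in a strip, also with determinantal eigenfunctions. Finally, finite formulas for sliding window problems are classical in the theory of scan statistics~\cite{N74,HN75}. They involve determinants whose size grows with the length of the sequence, whereas ours have size $k$.

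\subsection*{Organization of the paper}

The results are stated in Section~\ref{sec:mainresults}. Section~\ref{sec:transfer} describes how a transfer operator acts on determinants and derives the determinantal formulas. The solutions of the Bethe equations are classified in Section~\ref{sec:Bethe}. We expand the Ehrhart polynomial over these solutions in Section~\ref{sec:Ehrhart} and pass to the volume in Section~\ref{sec:volume}. Section~\ref{sec:asymptotics} deals with asymptotics.

\section{Main results}
\label{sec:mainresults}

Throughout the paper, $k\geq2$ and $p:=k-1$. The indices $a$ and $b$ range over $\{0,\ldots,p\}$. For $n\geq1$, let $\hat B_{k,n}$ be the set of $x\in\R_{\geq0}^n$ in which every sum of at most $k$ consecutive coordinates is at most $1$. Its Ehrhart polynomial is $E(\hat B_{k,n},t):=\#(t\hat B_{k,n}\cap\Z^n)$.

For $n\geq k$, let $\hat A_{k,n}$ be the set of arrangements of $0,\ldots,n$ on an oriented circle such that $i,i+1,\ldots,i+k$ appear in this cyclic order whenever $0\leq i\leq n-k$. Write $\operatorname{des}(\pi)$ for the number of descents of such an arrangement $\pi$, read from $0$. It is proved in~\cite{AJR20} that
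\begin{equation}
\label{eq:AJR}
\#\hat A_{k,n}=n!\vol(\hat B_{k,n}),\qquad
\sum_{\pi\in\hat A_{k,n}}z^{\operatorname{des}(\pi)}=(1-z)^{n+1}\sum_{t\geq0}E(\hat B_{k,n},t)z^t .
\end{equation}
The formulas below therefore enumerate $\hat A_{k,n}$, both in total and by descents.

\subsection{Determinantal formulas}

Let $J_n$ be the set of tuples $\uj=(j_0,\ldots,j_p)$ of nonnegative integers with sum $n-1$. For $\uj\in J_n$, put
\[
d_{ab}:=n-1-pj_a+a-b.
\]

\begin{thm}
\label{thm:determinant}
For $n\geq1$ and every integer $t\geq0$, we have
\begin{align}
\label{eq:detE}
E(\hat B_{k,n},t)&=(-1)^{p(n-1)}\sum_{\uj\in J_n}\ \sum_{N=0}^{(t+1)\min\uj+t}
\det\left[\binom{(t+1)j_a+t-N}{d_{ab}}\right]_{a,b},\\
\label{eq:detV}
\vol(\hat B_{k,n})&=(-1)^{p(n-1)}\sum_{\uj\in J_n}\int_0^{1+\min\uj}
\det\left[\frac{(j_a+1-s)^{d_{ab}}}{d_{ab}!}\right]_{a,b}ds,
\end{align}
where the entries with $d_{ab}<0$ are zero.
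\end{thm}

\begin{ex}
For $k=n=3$, only $\uj=(1,1,0)$, $(1,0,1)$, $(0,1,1)$ and $(0,0,2)$ contribute to~\eqref{eq:detV}. With $x=1-s$, their determinants are $x^2/2$, $-x-x^2/2$, $1/2$ and $x^2/2$. The sum is $s^2/2$, whose integral over $[0,1]$ is $1/6$.
\end{ex}

\subsection{Sums over Bethe sets}

For an integer $q\geq1$, and for $q=\infty$, define
\[
F_q(\lambda):=\lambda^p\Big(1+\frac\lambda q\Big)^q,\qquad F_\infty(\lambda):=\lambda^pe^\lambda,\qquad \beta:=1+\frac pq .
\]
We use the convention $1/\infty=0$.

\begin{defn}
A set $\Lambda=\{\lambda_0,\ldots,\lambda_p\}$ of $k$ distinct complex numbers is \emph{admissible of level $q$} if $F_q$ takes a constant nonzero value $\gamma=\gamma(\Lambda)$ on $\Lambda$. It is a \emph{Bethe set} if moreover
\[
\prod_a\Big(1+\frac{\lambda_a}q\Big)=1\quad\text{when }q<\infty,\qquad
\sum_a\lambda_a=0\quad\text{when }q=\infty.
\]
We denote by $\calB_q$ the collection of Bethe sets of level $q$.
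\end{defn}

For an admissible set $\Lambda$ (in the first formula) and a Bethe set $\Lambda$ (in the second), put
\begin{equation}
\label{eq:weights}
\mu(\Lambda):=\frac{(-1)^p\gamma}{\prod_a\lambda_a},\qquad
C(\Lambda):=\frac{\displaystyle\prod_{a\neq b}\Big(1-\frac{\lambda_b}{\lambda_a}\Big)}
{\displaystyle\prod_a(p+\beta\lambda_a)\ \sum_a\frac{\lambda_a}{p+\beta\lambda_a}}.
\end{equation}
Let $\calM_q$ be the set of integer tuples $\um=(m_0,\ldots,m_p)$ with $0=m_0<m_1<\cdots<m_p<p+q$. We write $\Log$ for the principal logarithm.

\begin{prop}
\label{prop:classification}
For $1\leq q\leq\infty$, there is a bijection $\um\mapsto\Lambda_{q,\um}$ from $\calM_q$ to $\calB_q$, and the denominator of $C(\Lambda)$ is nonzero for every $\Lambda\in\calB_q$. The set $\Lambda_{\infty,\um}$ is the only member of $\calB_\infty$ whose elements can be labeled so that
\[
\lambda_a+p\Log\lambda_a=\lambda_0+p\Log\lambda_0+2\pi i\,m_a\quad\text{for all }a.
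\]
\end{prop}

The next two theorems are our main results.

\begin{thm}
\label{thm:Ehrhart}
For $n\geq1$ and every integer $t\geq0$, we have
\begin{equation}
\label{eq:Ehrhart}
E(\hat B_{k,n},t)=(t+1)^n\sum_{\Lambda\in\calB_{t+1}}C(\Lambda)\,\mu(\Lambda)^{n-1}.
\end{equation}
The sum has $\binom{t+k-1}{k-1}$ terms.
\end{thm}

\begin{thm}
\label{thm:volume}
Let $n\geq1$. The series in
\begin{equation}
\label{eq:volume}
\vol(\hat B_{k,n})=\sum_{\Lambda\in\calB_\infty}C(\Lambda)\,\mu(\Lambda)^{n-1}
\end{equation}
converges absolutely if and only if $2n\geq(k-2)(2k-1)$, and in that case the equality holds.
\end{thm}

\begin{rem}
For $k=2$, the Bethe sets of level $\infty$ are the pairs $\{\pm i\pi(m-\frac12)\}$ with $m\geq1$. One finds $1/\mu=(-1)^{m-1}\pi(m-\frac12)$ and $C=2\mu^2$, so~\eqref{eq:volume} is exactly~\eqref{eq:Euler}. For $k=3$, the theorem applies to all $n\geq3$.
\end{rem}

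\begin{rem}
If $n_0\geq1$ satisfies the inequality in Theorem~\ref{thm:volume}, then
\[
\sum_{n\geq n_0}\vol(\hat B_{k,n})z^n=z^{n_0}\sum_{\Lambda\in\calB_\infty}\frac{C(\Lambda)\mu(\Lambda)^{n_0-1}}{1-\mu(\Lambda)z}.
\]
The numbers $\mu(\Lambda)$ tend to $0$ by Lemma~\ref{lem:estimates}. Hence the exponential generating function of the $k$-Euler numbers is meromorphic on $\C$ with simple poles, and this is its partial fraction expansion, up to a polynomial. For $k=2$ it is that of $\sec z+\tan z$.
\end{rem}

\subsection{Asymptotics}

Let $W$ be the principal branch of the Lambert function, the inverse of $w\mapsto we^w$. Its real part is continuous across the cut $(-\infty,-1/e]$.

\begin{thm}
\label{thm:asymptotics}
The equation
\begin{equation}
\label{eq:Lambert}
\sum_{a=0}^{p}\re W\big(-re^{2\pi ia/p}\big)=0
\end{equation}
has a unique solution $r_k>1/e$. Put $\mu_k:=1/(pr_k)$ and $C_k:=C(\Lambda_{\infty,(0,1,\ldots,p)})$. Then $C_k>0$, and there is $\rho_k<1$ such that
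\[
\#\hat A_{k,n}=n!\,C_k\,\mu_k^{\,n-1}\big(1+O(\rho_k^n)\big)\qquad\text{as }n\to\infty.
\]
Moreover,
\begin{equation}
\label{eq:largek}
\mu_k=\frac ek\left(1-\frac12\Big(\frac{3\pi}k\Big)^{2/3}+o(k^{-2/3})\right)\qquad\text{as }k\to\infty.
\end{equation}
\end{thm}

\begin{ex}
In Kirillov's case $k=3$, write $W(-r_3)=-\theta\cot\theta+i\theta$. Then~\eqref{eq:Lambert} becomes $2\cos\theta\,e^{3\theta\cot\theta}=1$, and
\[
\theta\approx1.3602,\qquad \mu_3=\frac{\sin\theta}{2\theta}\,e^{\theta\cot\theta}\approx0.48075,\qquad C_3\approx0.7587.
\]
For $n=10$ the main term is about $3777$, while $\#\hat A_{3,10}=3774$.
\end{ex}

\section{The transfer operator}
\label{sec:transfer}

This section contains the proof of Theorem~\ref{thm:determinant}. Fix $t\geq0$ and set $q:=t+1$. A \emph{state} is an integer tuple $\uy=(y_0,\ldots,y_p)$ with $y_0\leq\cdots\leq y_p\leq y_0+t$. The \emph{transfer operator} acts on functions of a state by
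\[
(Tf)(y_0,\ldots,y_p):=\sum_{y=y_p}^{y_0+t}f(y_1,\ldots,y_p,y).
\]
For $N\in\Z$, let $e(n,N)$ be the number of points of $t\hat B_{k,n}\cap\Z^n$ with coordinate sum $N$. Encode such a point by its partial sums $s_i=x_1+\cdots+x_i$, with $s_i=0$ for $i\leq0$. The inequalities become $s_{i-1}\leq s_i\leq s_{i-k}+t$, so that
\begin{equation}
\label{eq:count}
e(n,N)=(T^n\delta_N)(0,\ldots,0),\qquad\text{where }\delta_N(\uy):=\mathbf 1_{y_p=N}.
\end{equation}

\begin{lem}
\label{lem:step}
Let $(g_m)_{m\in\Z}$ be functions from $\Z$ to column vectors of size $k$ over a commutative ring. Assume that, for some element $c$ of the ring,
\begin{equation}
\label{eq:relations}
g_m(y+1)-g_m(y)=g_{m-1}(y),\qquad g_{m-p}(y+q)=c\,g_m(y).
\end{equation}
Then $D_m(\uy):=\det\big[g_m(y_0),g_{m-1}(y_1),\ldots,g_{m-p}(y_p)\big]$ satisfies $TD_m=(-1)^pc\,D_{m+1}$.
\end{lem}

\begin{proof}
The sum defining $TD_m$ only affects the last column, where it telescopes:
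\[
TD_m(\uy)=\det\big[g_m(y_1),\ldots,g_{m+1-p}(y_p),\ g_{m+1-p}(y_0+q)-g_{m+1-p}(y_p)\big].
\]
Adding the preceding column to the last one turns it into $c\,g_{m+1}(y_0)$. Moving it to the front gives the sign $(-1)^p$.
\end{proof}

We now build a family $(g_m)$ adapted to $\delta_N$. For $m,y\in\Z$ and any $R>1$, set
\[
\varphi_m(y):=\frac1{2\pi i}\oint_{|u|=R}\frac{u^y\,du}{(u-1)^{m+1}}.
\]
Then $\varphi_m(y+1)-\varphi_m(y)=\varphi_{m-1}(y)$, and
\begin{equation}
\label{eq:phi}
\varphi_m(y)=\binom ym\ \text{ if }y\geq0,\qquad \varphi_m(y)=0\ \text{ if }y<0\leq m.
\end{equation}
In particular $\varphi_m(y)=0$ if $m<0\leq y$. It follows that
\begin{equation}
\label{eq:G}
G_m(y):=\sum_{j\in\Z}c^{-j}\varphi_{m-pj}(y+qj)
\end{equation}
is a Laurent polynomial in the variable $c$, and these polynomials satisfy~\eqref{eq:relations}. Lemma~\ref{lem:step} thus applies to
\[
D_m(\uy)=\det\big[G_{m+a-b}(y_b+t-N)\big]_{a,b}.
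\]
We write $\CT$ for the constant term in $c$.

\begin{lem}
\label{lem:initial}
As functions of a state, $\CT D_0=T\delta_N$.
\end{lem}

\begin{proof}
Put $z_b:=y_b+t-N$. Since $z_p\leq z_0+t$, we have
\[
T\delta_N(\uy)=\mathbf 1_{y_p\leq N\leq y_0+t}=\mathbf 1_{z_0\geq0}-\mathbf 1_{z_p\geq q}.
\]
Expanding $D_0$ linearly in each row gives
\[
\CT D_0(\uy)=\sum_{\uj\in\Z^k,\ j_0+\cdots+j_p=0}\det\big[\varphi_{a-b-pj_a}(z_b+qj_a)\big]_{a,b}.
\]
We evaluate the terms using~\eqref{eq:phi}. For $\uj=0$, column $0$ vanishes if $z_0<0$, and the matrix is lower unitriangular otherwise. This term equals $\mathbf 1_{z_0\geq0}$.

Suppose that some $\uj\neq0$ has a nonzero determinant, and choose $a'$ with $j_{a'}\leq-1$. All the subscripts in row $a'$ are nonnegative, so this row can be nonzero only if $z_p\geq q$. Then every $z_b$ is positive. Hence, in a row with $j_a\geq0$, the entries with negative subscript vanish. So $j_a\geq1$ is possible only for $a=p$ and $j_p=1$, and row $p$ is then $(1,0,\ldots,0)$. As the $j_a$ sum to zero, we must have $j_p=1$, $j_{a'}=-1$ and all other $j_a=0$. If $a'\neq0$, rows $0$ and $p$ coincide. There remains $\uj=(-1,0,\ldots,0,1)$. When $z_p\geq q$, exchanging rows $0$ and $p$ makes its matrix lower unitriangular. This term therefore equals $-\mathbf 1_{z_p\geq q}$.
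\end{proof}

Equation~\eqref{eq:count} and the two lemmas give the following identity.

\begin{prop}
\label{prop:CT}
For $n\geq1$ and $N\in\Z$, we have
\[
e(n,N)=\CT\Big(\big((-1)^pc\big)^{n-1}\det\big[G_{n-1+a-b}(t-N)\big]_{a,b}\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:determinant}]
Expanding the rows in Proposition~\ref{prop:CT}, we get
\begin{equation}
\label{eq:refined}
e(n,N)=(-1)^{p(n-1)}\sum_{\uj\in\Z^k,\ j_0+\cdots+j_p=n-1}\det\big[\varphi_{d_{ab}}(qj_a+t-N)\big]_{a,b}.
\end{equation}
Let $N\geq0$ and $h:=\lfloor N/q\rfloor$, so that $qj+t-N\geq0$ if and only if $j\geq h$. We claim that~\eqref{eq:refined} remains true when the sum is restricted to $\min\uj\geq h$. If $ph\leq n-1$, a row with $j_a<h$ has all $d_{ab}\geq0$, so it vanishes by~\eqref{eq:phi}. If $ph\geq n$, the restricted sum is empty. In that case $e(n,N)=0$ as well, because the $n$ coordinates split into at most $h$ blocks of sum at most $t$, and $ht<N$.

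The entries in the restricted sum are ordinary binomial coefficients, and summing over $N\geq0$ gives~\eqref{eq:detE}. For every permutation $\tau$ of $\{0,\ldots,p\}$ we have $\sum_ad_{a\tau(a)}=n-1$. After division by $t^n$, the sum over $N$ is therefore, up to $O(1/t)$, a Riemann sum in $s=N/t$ for the integral in~\eqref{eq:detV}. Letting $t\to\infty$ completes the proof.
\end{proof}

\section{Bethe sets}
\label{sec:Bethe}

Here we parametrize the solutions of $F_q(\lambda)=\gamma$ for large $|\gamma|$, show that all Bethe sets lie in this range, and deduce Proposition~\ref{prop:classification}. Put $L:=p+q$ and define $\kappa_q$ by
\[
e^{\kappa_q}:=|F_q(-p/\beta)|=
\begin{cases}p^p(q/L)^L&\text{if }q<\infty,\\ (p/e)^p&\text{if }q=\infty.\end{cases}
\]
This is the modulus of the only nonzero critical value of $F_q$. It is also the maximum of $|F_q|$ on the real interval between $-q$ and $0$. Let $H_q$ be the half-plane $\re\ell>\kappa_q$, and note that $H_\infty\subset H_q$.

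We use the following classical fact, a rescaled form of the description of the Wright $\omega$ function~\cite{CJ02}. The map $\lambda\mapsto\lambda+p\Log\lambda$ sends $\C\setminus(-\infty,0]$ conformally onto the complement of the two rays $(-\infty,\kappa_\infty]\pm i\pi p$. Its inverse $\omega_\infty$ extends continuously to each side of each ray, with negative real values and with the value $-p$ at the tips. For $|\im\ell|<\pi p$, we have $\omega_\infty(\ell)=pW(e^{\ell/p}/p)$.

\begin{lem}
\label{lem:omega}
For $1\leq q\leq\infty$ there are holomorphic functions $\omega_q$ and $\sigma_q$ on $H_q$ with the following properties.
\begin{enumerate}
\item The solutions of $F_q(\lambda)=e^\ell$ are the numbers $\omega_q(\ell+2\pi im)$, each obtained once, where $m\in\Z/L\Z$ if $q<\infty$ and $m\in\Z$ if $q=\infty$.
\item We have $\sigma_\infty=\omega_\infty$. If $q<\infty$, then $e^{\sigma_q/q}=1+\omega_q/q$ and $\sigma_q(\ell+2\pi iL)=\sigma_q(\ell)+2\pi iq$.
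\item We have $|\beta\im\sigma_q(\ell)-\im\ell|<\pi p$ and $\sigma_q'=\omega_q/(p+\beta\omega_q)$.
\item As $q\to\infty$, both $\omega_q$ and $\sigma_q$ tend to $\omega_\infty$ locally uniformly on $H_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\ell\in H_q$, no solution of $F_q(\lambda)=e^\ell$ lies in the real interval between $-q$ and $0$. For $q=\infty$, property (1) then follows from the fact recalled above.

Let $q<\infty$. The set $\{|F_q|>e^{\kappa_q}\}$ is connected, since by the maximum principle it has no bounded component. The polynomial $F_q$ makes it an unramified covering of degree $L$ of $\{|\gamma|>e^{\kappa_q}\}$, whose universal covering is the exponential map on $H_q$. Let $\omega_q$ be the lift of the exponential which is positive on the real axis. It satisfies (1). Let $\sigma_q$ be the branch of $q\log(1+\omega_q/q)$ which is real on the real axis.

For every $q\leq\infty$, the quotient $\omega_q/(1+\omega_q/q)$ avoids $(-\infty,0]$. The identity
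\begin{equation}
\label{eq:ell}
\ell=\beta\sigma_q(\ell)+p\Log\frac{\omega_q(\ell)}{1+\omega_q(\ell)/q}
\end{equation}
holds for real $\ell$, hence on $H_q$. It gives (2) and (3).

For (4), observe that $p\Log\lambda+q\Log(1+\lambda/q)$ tends to the conformal map $\lambda+p\Log\lambda$, locally uniformly on $\C\setminus(-\infty,0]$. Fix a closed disk in $H_\infty$ with real center. By Rouch\'e's theorem, for large $q$ the first map has an inverse on this disk, which is positive on the real axis and tends to $\omega_\infty$. By uniqueness of lifts this inverse is $\omega_q$. Such disks exhaust $H_\infty$, and the convergence of $\sigma_q$ follows from~\eqref{eq:ell}.
\end{proof}

For an admissible set $\Lambda$, let $\Pi(\Lambda):=\prod_a(1+\lambda_a/q)$ if $q<\infty$, and $\Pi(\Lambda):=\exp\sum_a\lambda_a$ if $q=\infty$. Put also
\[
\eta_q:=q^p\Big/\binom{L-1}{p},\qquad\eta_\infty:=p!.
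\]
We have $\eta_q\geq1$. We also have $\eta_q>e^{\kappa_q}$, because $\binom Lpp^pq^q<L^L$ and $p!>(p/e)^p$.

\begin{lem}
\label{lem:gap}
If $\Lambda$ is admissible of level $q\leq\infty$ and $|\Pi(\Lambda)|\geq1$, then $|\gamma(\Lambda)|\geq\eta_q$.
\end{lem}

\begin{proof}
First let $q=t+1$ be finite. Put $u_a:=1+\lambda_a/q$ and $c:=\gamma/q^p$, so that $u_a^q(u_a-1)^p=c$. By Lemma~\ref{lem:step}, applied to $g_m(y)=\big(u_a^y(u_a-1)^{-m}\big)_a$, the function
\[
f(\uy):=\det\big[(u_a-1)^bu_a^{y_b}\big]_{a,b}
\]
satisfies $Tf=\tau f$, where $\tau=(-1)^pc/\prod_a(u_a-1)$. Multiplying the $k$ equations for the $u_a$ shows that $|\tau|^p=|\Pi|^q/|c|$.

The quantity $|f(\uy)|\,|\Pi|^{-y_p}$ is unchanged when $1$ is added to all the $y_b$. It is nonzero at the origin, where $f$ is a Vandermonde determinant. So it has a positive maximum, attained at some state $\uy$. Now $T^pf(\uy)$ is a sum of values of $f$ at distinct states $\uy'$ with $y'_0=y_p$. There are at most $\binom{t+p}p$ of these, and each has $y'_p\leq y_p+t$. Since $|\Pi|\geq1$, we obtain
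\[
\frac{|\Pi|^{t+1}}{|c|}=|\tau|^p\leq\binom{t+p}p|\Pi|^t,
\]
and the bound follows.

For $q=\infty$, use real states $y_0\leq\cdots\leq y_p\leq y_0+1$, and replace the sum in $T$ by the integral from $y_p$ to $y_0+1$. The column operation of Lemma~\ref{lem:step} shows that $f=\det[\lambda_a^be^{\lambda_ay_b}]$ satisfies $Tf=\mu(\Lambda)f$, and $|\mu(\Lambda)|^p=|\Pi|/|\gamma|$. The states form a compact set modulo translation, and those with $y'_0=y_p$ have volume $1/p!$. The same maximum argument gives $|\Pi|/|\gamma|\leq|\Pi|/p!$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classification}]
For $\um\in\calM_q$ and $\ell\in H_q$, set
\[
\Sigma_{q,\um}(\ell):=\sum_a\sigma_q(\ell+2\pi im_a).
\]
The set $\{\omega_q(\ell+2\pi im_a)\}_a$ is admissible, so Lemma~\ref{lem:gap} gives $\re\Sigma_{q,\um}(\ell)<0$ whenever $\re\ell<\log\eta_q$.

Fix $\kappa'\in(\kappa_q,\log\eta_q)$ and consider the rectangle $\kappa'\leq\re\ell\leq X$, $|\im\ell|\leq Y$. The real part of $\Sigma_{q,\um}$ is negative on the left side. For large $Y$, its imaginary part is positive on the top side and negative on the bottom side, by Lemma~\ref{lem:omega}(3). When $\re\ell\to+\infty$ with $\im\ell$ bounded, we have $|F_q(\omega_q)|\to\infty$ while $\im\sigma_q$ stays bounded, and this forces $\re\sigma_q\to+\infty$. So the real part is positive on the right side once $X$ is large in terms of $Y$. The image of the boundary thus winds once around $0$. We conclude that $\Sigma_{q,\um}$ has exactly one zero $\ell_{q,\um}$ in $H_q$, and that this zero is simple. Define the Bethe set
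\[
\Lambda_{q,\um}:=\{\lambda_0,\ldots,\lambda_p\},\qquad\lambda_a:=\omega_q(\ell_{q,\um}+2\pi im_a).
\]
No $\lambda_a$ equals the critical point $-p/\beta$, and $\sum_a\lambda_a/(p+\beta\lambda_a)=\Sigma_{q,\um}'(\ell_{q,\um})\neq0$.

Conversely, let $\Lambda\in\calB_q$. By Lemma~\ref{lem:gap} we have $|\gamma|>e^{\kappa_q}$, so Lemma~\ref{lem:omega}(1) applies. If $q=\infty$, the preimage $\omega_\infty^{-1}(\Lambda)$ consists of $k$ points congruent modulo $2\pi i$. It determines a unique $\um$ with $\Lambda=\Lambda_{\infty,\um}$, as described in the statement. If $q<\infty$, the preimage $\omega_q^{-1}(\Lambda)$ consists of points congruent modulo $2\pi i$, with $k$ of them in each period $2\pi iL$. List them as $(\ell_j)_{j\in\Z}$ by increasing imaginary part. The sum $\sigma_q(\ell_j)+\cdots+\sigma_q(\ell_{j+p})$ lies in $2\pi iq\Z$, and it increases by $2\pi iq$ when $j$ increases by $1$. It therefore vanishes for exactly one $j$, so $\Lambda=\Lambda_{q,\um}$ for exactly one $\um$.
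\end{proof}

\section{The Ehrhart polynomial}
\label{sec:Ehrhart}

We now turn Proposition~\ref{prop:CT} into a contour integral whose poles are the Bethe sets. In this section $q=t+1$ is finite.

\begin{lem}
\label{lem:roots}
If $c=e^\ell/q^p$ with $\ell\in H_q$, then
\[
G_m(y)=\sum_{\lambda:\,F_q(\lambda)=e^\ell}\frac{(1+\lambda/q)^{y+1}(\lambda/q)^{-m}}{p+\beta\lambda}.
\]
\end{lem}

\begin{proof}
Let $P(u):=u^q(u-1)^p$. For large $J$, the sum~\eqref{eq:G} may be restricted to $j\leq J$. Summing the geometric series on a large circle gives
\[
G_m(y)=\frac1{2\pi i}\oint\frac{u^y}{(u-1)^{m+1}}\,\frac{(P(u)/c)^{J+1}}{P(u)/c-1}\,du.
\]
If $J$ is large enough there is no pole at $0$ or $1$. The remaining poles are the roots $u=1+\lambda/q$ of $P(u)=c$, which are simple. Since $P'(u)/P(u)=(p+\beta\lambda)/(u(u-1))$, their residues are as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ehrhart}]
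We work on the half-cylinder $H_q/2\pi iL\Z$. For a $k$-element subset $S$ of $\Z/L\Z$, consider the admissible set
\[
\Lambda_S(\ell)=\{\lambda_0,\ldots,\lambda_p\}:=\{\omega_q(\ell+2\pi im)\mid m\in S\}
\]
and the holomorphic functions
\[
\Pi_S(\ell):=\Pi(\Lambda_S(\ell)),\qquad
K_S(\ell):=\frac{\prod_{a\neq b}(1-\lambda_b/\lambda_a)}{\prod_a(p+\beta\lambda_a)}\,\big(q\mu(\Lambda_S(\ell))\big)^{n-1}.
\]
Note that $\det[v_a^{-b}]\det[v_a^b]=\prod_{a\neq b}(1-v_b/v_a)$. Lemma~\ref{lem:roots} and the Cauchy--Binet formula thus give, for $c=e^\ell/q^p$,
\[
\big((-1)^pc\big)^{n-1}\det\big[G_{n-1+a-b}(t-N)\big]_{a,b}=\sum_SK_S(\ell)\,\Pi_S(\ell)^{q-N}.
\]
By Proposition~\ref{prop:CT}, $e(n,N)$ is the average of this expression over any circle $\re\ell=\kappa'$. Choose $\kappa'\in(\kappa_q,\log\eta_q)$, so that $|\Pi_S|<1$ on the circle by Lemma~\ref{lem:gap}. Take $N_0\geq nt$ and sum over all integers $N\leq N_0$. We obtain
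\[
E(\hat B_{k,n},t)=\sum_S\frac1{2\pi iL}\int_{\kappa'}^{\kappa'+2\pi iL}\frac{K_S\,\Pi_S^{q-N_0}}{1-\Pi_S}\,d\ell .
\]
As $\re\ell\to+\infty$, every root of $F_q(\lambda)=e^\ell$ has modulus of order $e^{\re\ell/L}$. The integrand therefore tends to $0$ uniformly if $N_0$ is large enough, and we may move the circle to the right, collecting residues.

The poles are the points where $\Pi_S=1$, that is, where $\Lambda_S(\ell)$ is a Bethe set $\Lambda$. At such a point $\Pi_S'=q^{-1}\sum_a\lambda_a/(p+\beta\lambda_a)$, which is nonzero by Proposition~\ref{prop:classification}. The pole contributes
\[
\frac{K_S}{L\,\Pi_S'}=\frac{q^n}L\,C(\Lambda)\mu(\Lambda)^{n-1}.
\]
Each Bethe set arises from exactly $L$ pairs $(S,\ell)$, one for each solution of $e^\ell=\gamma(\Lambda)$ modulo $2\pi iL$. This proves~\eqref{eq:Ehrhart}. The number of terms is $\#\calM_q=\binom{L-1}p$.
\end{proof}

\section{The series for the volume}
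\label{sec:volume}

To prove Theorem~\ref{thm:volume} we let $t\to\infty$ in Theorem~\ref{thm:Ehrhart}, which requires estimates that are uniform in the level. In this section, the constants implied by $\lesssim$, $\asymp$ and $O$ depend only on $k$ and $n$.

\begin{lem}
\label{lem:estimates}
Let $2kp\leq q\leq\infty$ and $\um\in\calM_q$. Let $\bar m$ be the mean of the $m_a$, and let $R_1\geq\cdots\geq R_k$ be the moduli of the elements $\lambda_a$ of $\Lambda_{q,\um}$. Then:
\begin{enumerate}
\item $|\mu(\Lambda_{q,\um})|=|\gamma|^{-1/p}=(R_1\cdots R_k)^{-1/k}$;
\item $R_k\geq1/2$ and $R_k\gtrsim\log(2+R_1)$;
\item $R_1\lesssim R_2$;
\item $|\lambda_a|\gtrsim1+|m_a-\bar m|$ for every $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplying the equations $F_q(\lambda_a)=\gamma$ gives $|\gamma|^k=(R_1\cdots R_k)^p$, and (1) follows. By Lemma~\ref{lem:gap},
\[
1\leq|\gamma|\leq R_k^pe^{R_k}\leq e^{kR_k}.
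\]
Hence $R_k\geq1/2$, so $|\gamma|\gtrsim R_1^{p/k}$, and (2) follows.

Item (3) is clear for $q=\infty$, since the $\lambda_a$ sum to zero. For finite $q$, the numbers $u_a=1+\lambda_a/q$ have product $1$, so one of them has modulus at most $1$. The common value of $|u_a^q(u_a-1)^p|$ is then at most $2^p$, which forces $|u_a|\leq3$ for all $a$. Now (3) follows from
\[
|u_a-1|=|u_a|\,\Big|1-\prod_{b\neq a}u_b\Big|\leq3^k\sum_{b\neq a}|u_b-1|.
\]

For (4), let $s_a:=\im\sigma_q(\ell_{q,\um}+2\pi im_a)$. These numbers sum to zero, so Lemma~\ref{lem:omega}(3) gives
\begin{equation}
\label{eq:imaginary}
|\beta s_a-2\pi(m_a-\bar m)|<2\pi p.
\end{equation}
In view of (2), it suffices to show that $|\lambda_a|\gtrsim|s_a|$. For $q=\infty$ we have $s_a=\im\lambda_a$. For finite $q$, the number $s_a/q=\beta s_a/L$ is an argument of $u_a$. Since $|m_a-\bar m|\leq L(1-1/k)$ and $L\geq2kp$, inequality~\eqref{eq:imaginary} gives $|s_a/q|\leq2\pi-\pi/k$. The distance from $1$ to the ray with this argument is therefore $\gtrsim|s_a/q|$, and so is $|u_a-1|=|\lambda_a|/q$.
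\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Put $\nu:=(n-1)/k$. The inequality in the statement is equivalent to $\nu\geq k-5/2$. Let $V_{q,\um}$ be the term $C(\Lambda)\mu(\Lambda)^{n-1}$ for $\Lambda=\Lambda_{q,\um}$, and let $V_{q,\um}=0$ if $\um\in\calM_\infty\setminus\calM_q$. By Theorem~\ref{thm:Ehrhart},
\[
\vol(\hat B_{k,n})=\lim_{q\to\infty}\sum_{\um\in\calM_\infty}V_{q,\um}.
\]
For fixed $\um$, Lemma~\ref{lem:omega}(4), Hurwitz's theorem and the uniqueness of the zero of $\Sigma_{q,\um}$ show that $\ell_{q,\um}\to\ell_{\infty,\um}$. Hence $V_{q,\um}\to V_{\infty,\um}$.

Assume from now on that $2kp\leq q\leq\infty$ and $\um\in\calM_q$. By items (2) and (4) of Lemma~\ref{lem:estimates}, we have $R_k\geq4p$ for all $\um$ outside a finite set which does not depend on $q$. For these $\um$, each quotient $\beta\lambda_a/(p+\beta\lambda_a)$ is within $1/3$ of $1$, and so
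\begin{equation}
\label{eq:size}
|V_{q,\um}|\asymp\prod_{a<b}|\lambda_a-\lambda_b|^2\prod_a|\lambda_a|^{-k-\nu}.
\end{equation}
Bounding each difference by twice the larger modulus, and using $R_1\asymp R_2$, we get
\[
|V_{q,\um}|\lesssim\prod_{j=1}^kR_j^{k-2j-\nu}\lesssim R_2^{2k-6-2\nu}\prod_{j=3}^kR_j^{k-2j-\nu}.
\]

Suppose that $\nu\geq k-5/2$, and let $\psi(x):=x^{-1}\log^{-2}(2+x)$. If $k=2$, the bound is at most $R_2^{-2}$. If $k\geq3$, it is at most $R_2^{-1}\prod_{j\geq3}R_j^{-7/2}$, and $R_3^{-2}\lesssim\log^{-2}(2+R_2)$ by Lemma~\ref{lem:estimates}(2). In both cases, Lemma~\ref{lem:estimates}(4) yields
\[
|V_{q,\um}|\lesssim\prod_{j=2}^k\psi(R_j)\lesssim\sum_b\prod_{a\neq b}\psi\big(1+|m_a-\bar m|\big).
\]
The numbers $m_a-\bar m$ lie in $\frac1k\Z$ and sum to zero, so any $p$ of them determine $\um$. Since $\int_1^\infty\psi<\infty$, the right-hand side is summable over $\calM_\infty$. This proves absolute convergence, and~\eqref{eq:volume} follows by dominated convergence.

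Suppose now that $\nu<k-5/2$, which implies $k\geq3$. Take $q=\infty$ and
\[
\um=(0,\ M,M+1,\ldots,M+k-3,\ 2M+k-3)
\]
with $M$ large. By Lemma~\ref{lem:estimates}, $\re\lambda_a=\log|\gamma|-p\log|\lambda_a|=O(\log R_1)$. Together with~\eqref{eq:imaginary} this gives $R_1\asymp M$ and
\[
\lambda_0=-2\pi iM+O(\log M),\qquad\lambda_p=2\pi iM+O(\log M),
\]
while the other $\lambda_a$ are $O(\log M)$. Moreover $|\lambda_a-\lambda_b|\geq1$ for $a\neq b$. Otherwise we would have $|p/\lambda|\leq1/3$ on the segment joining them, and the integral of $F_\infty'/F_\infty=1+p/\lambda$ along it would be nonzero and of modulus at most $4/3$. This is impossible, because that integral lies in $2\pi i\Z$. So~\eqref{eq:size} gives
\[
|V_{\infty,\um}|\gtrsim M^{2k-6-2\nu}(\log M)^{-(k-2)(k+\nu)}.
\]
As $2k-6-2\nu>-1$, the sum over $M$ diverges.
\end{proof}

\section{\texorpdfstring{Asymptotics of $\#\hat A_{k,n}$}{Asymptotics}}
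\label{sec:asymptotics}

It remains to identify the largest term of~\eqref{eq:volume}. Write $\omega=\omega_\infty$, $\kappa=\kappa_\infty$ and $\Lambda_*=\Lambda_{\infty,(0,1,\ldots,p)}$, and set
\[
\Sigma_*(\ell):=\sum_a\omega\big(\ell+i\pi(2a-p)\big).
\]
This is a vertical translate of $\Sigma_{\infty,(0,1,\ldots,p)}$, and it is real on $(\kappa,\infty)$. By the proof of Proposition~\ref{prop:classification}, it has a single zero $x_*$ in $H_\infty$, which is real, and it is negative on $(\kappa,x_*)$ and positive on $(x_*,\infty)$. We have $\gamma(\Lambda_*)=(-1)^pe^{x_*}$. The set $\Lambda_*$ is stable under conjugation and contains no negative number, so $\mu(\Lambda_*)=e^{-x_*/p}$.

\begin{lem}
\label{lem:dominant}
Every $\Lambda\in\calB_\infty$ other than $\Lambda_*$ satisfies $|\mu(\Lambda)|<\mu(\Lambda_*)$.
\end{lem}

\begin{proof}
From $\ell=\omega+p\Log\omega$ we see that $\im\omega(\ell)$ has the sign of $\im\ell$. So does the imaginary part of $\omega'=\omega/(p+\omega)$. Hence, for $x>\kappa$, the even function $\theta\mapsto\re\omega(x+i\theta)$ is strictly decreasing in $|\theta|$.

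We claim that $\im\Sigma_*'>0$ on the whole strip $0<\im\ell<\pi$, where $\Sigma_*$ is holomorphic. On the upper edge, the terms of $\Sigma_*'$ with $a<p$ have a real sum by conjugation symmetry, and the term $a=p$ has positive imaginary part. On the lower edge, the terms with $0<a<p$ have a real sum. The terms $a=0$ and $a=p$ are conjugate if $\ell>\kappa$ and are both real if $\ell<\kappa$. Every term is bounded on the strip, except the terms $a=0$ and $a=p$ near $\ell=\kappa$. There, $\omega(\ell\pm i\pi p)$ are the two solutions of $F_\infty(\lambda)=(-1)^pe^\ell$ near the double root $-p$, so their sum extends holomorphically to $\ell=\kappa$. Thus $\im\Sigma_*'$ is a bounded harmonic function whose boundary values are nonnegative and not all zero, which proves the claim. By the claim and conjugation symmetry,
\begin{equation}
\label{eq:strict}
\re\Sigma_*(x+i\theta)<\Sigma_*(x)\qquad\text{for }x>\kappa\text{ and }0<|\theta|\leq\pi.
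\end{equation}

Now write $\gamma(\Lambda)=(-1)^pe^{x+i\theta}$ with $|\theta|\leq\pi$. By the first paragraph, the terms of $\Sigma_*(x+i\theta)$ are $k$ solutions of $F_\infty(\lambda)=\gamma(\Lambda)$ with the largest real parts, and if $\theta=0$ all other solutions have strictly smaller real part. Hence
\[
0=\sum_{\lambda\in\Lambda}\re\lambda\leq\re\Sigma_*(x+i\theta)\leq\Sigma_*(x),
\]
and by~\eqref{eq:strict} equality throughout forces $\theta=0$ and $\Lambda=\Lambda_*$. So $\Sigma_*(x)>0$, that is, $x>x_*$. We conclude since $|\mu(\Lambda)|=e^{-x/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
For $r=e^{x/p}/p$, the left-hand side of~\eqref{eq:Lambert} equals $\Sigma_*(x)/p$. So $r_k$ exists and is unique, and $\mu_k=\mu(\Lambda_*)$. By Lemma~\ref{lem:estimates}, only finitely many $|\mu(\Lambda)|$ exceed a given positive number. The asymptotic formula in $n$ then follows from~\eqref{eq:AJR}, Theorem~\ref{thm:volume} and Lemma~\ref{lem:dominant}. The constant $C_k$ is nonzero by~\eqref{eq:weights}, hence positive.

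To prove~\eqref{eq:largek}, let $f_\epsilon(\theta):=\re W(-e^{-1+\epsilon+i\theta})$ for $0\leq\epsilon\leq1$ and $0\leq\theta\leq2\pi$, and let $I(\epsilon)$ be the mean of $f_\epsilon$. Near the branch point we have $W(-e^{-1+z})=-1+\sqrt{-2z}+O(|z|)$. Hence $|f'_\epsilon(\theta)|\leq|W/(1+W)|$ is at most an absolute constant times $(\theta(2\pi-\theta))^{-1/2}$, and $f_\epsilon'\to f_0'$ in $L^1$ as $\epsilon\to0$. By Euler's summation formula, the left-hand side of~\eqref{eq:Lambert} at $r=e^{-1+\epsilon}$ equals
\begin{equation}
\label{eq:summation}
f_\epsilon(0)+pI(\epsilon)+\int_0^{2\pi}f'_\epsilon(\theta)\Big(\Big\{\frac{p\theta}{2\pi}\Big\}-\frac12\Big)d\theta,
\end{equation}
where $\{\cdot\}$ denotes the fractional part. When $\epsilon\to0$ and $p\to\infty$, the first term tends to $-1$, and the integral tends to $0$ by the Riemann--Lebesgue lemma for periodic functions of mean zero. The mean value property gives $I(0)=W(0)=0$, and the Cauchy--Riemann equations give
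\[
I'(\epsilon)=\frac1\pi\big|\im W(-e^{-1+\epsilon})\big|\sim\frac{\sqrt{2\epsilon}}\pi,
\qquad\text{so}\qquad I(\epsilon)\sim\frac{(2\epsilon)^{3/2}}{3\pi}.
\]
For fixed $\alpha>0$ and $\epsilon=\frac12(3\pi\alpha/p)^{2/3}$, the quantity~\eqref{eq:summation} therefore tends to $\alpha-1$. Since it is negative for $r<r_k$ and positive for $r>r_k$, we obtain $1+\log r_k\sim\frac12(3\pi/p)^{2/3}$. This gives~\eqref{eq:largek}.
\end{proof}

\end{document}
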